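\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\varkappa}
\newcommand{\Ms}{\mathcal{M}_s}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\wt}{\widetilde}

\title[Symmetric measures and principal values]{Symmetric measures and the existence of principal values: the sharp range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

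\begin{document}

\begin{abstract}
Let $T$ be an odd $s$-dimensional Calder\'on--Zygmund operator that is bounded in $L^2(\mu)$, where $\mu$ is a measure in $\R^d$ with growth of order $s$. Jaye and Merch\'an proved that $T$ exists in principal value if $\mu$ is asymptotically close, in transportation distance, to a class of symmetric measures having small boundaries and many centres of reflection symmetry. They asked whether the class of all symmetric measures can be used instead.

We answer this question for every $d$ and $s$. The answer is positive for all kernels exactly when $s>d-1$, and for all kernels made of finitely many spherical harmonics exactly when $s>d-2$. For smooth truncations it is always positive. Reflection symmetry is never needed. The positive results rest on a Tauberian theorem for odd singular integrals with respect to arbitrary finite measures.
\end{abstract}
\maketitle

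\section{Introduction}

The purpose of this paper is to determine what must be added to the $L^2(\mu)$ boundedness of a Calder\'on--Zygmund operator (CZO) for its principal values to exist. We use the same kernels as Jaye and Merch\'an \cite{JM2}.

\begin{definition}
Let $s\in(0,d)$. An \emph{$s$-dimensional kernel} is an odd function $K:\R^d\setminus\{0\}\to\mathbb C^d$ such that
$$|K(x)|\le \frac{C_K}{|x|^s},\qquad |K(x)-K(x')|\le \frac{C_K|x-x'|}{|x|^{s+1}}\quad\text{if }|x-x'|\le \frac{|x|}2 .$$
It is \emph{homogeneous} if $K(tx)=t^{-s}K(x)$ for $t>0$. It is \emph{polynomial} if $K(x)=P(x)/|x|^{k+s}$, where the components of $P$ are homogeneous polynomials of odd degree $k$.
\end{definition}

Scalar kernels are regarded as having one non-zero component. The polynomial kernels are the homogeneous kernels whose restriction to the unit sphere is a finite sum of spherical harmonics. Examples are the Riesz kernel $x/|x|^{s+1}$ and the Huovinen kernels $z^k/|z|^{k+1}$.

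Let $\Ms$ be the set of measures with $\mu(B(x,r))\le r^s$ for all balls, and put
$$T_r\sigma(x)=\int_{|x-y|>r}K(x-y)\,d\sigma(y).$$
The CZO $T$ is \emph{bounded in $L^2(\mu)$} if the operators $f\mapsto T_r(f\mu)$ are bounded in $L^2(\mu)$ uniformly in $r$. It \emph{exists in principal value} if, for each finite complex measure $\sigma$, the limit $\lim_{r\to0}T_r\sigma(x)$ exists for $\mu$-almost every $x$.

The first property does not imply the second, even for polynomial kernels; see Jaye--Nazarov \cite{JN} and Mateu--Prat \cite{MP}. Mattila and Verdera \cite{MV} proved that it does when $\mu\in\Ms$ has zero $s$-density. For the Riesz kernel the implication is expected to hold for all $\mu\in\Ms$. The known cases are surveyed in \cite{JM2}, and a proof for Ahlfors--David regular measures in the remaining integer dimensions appears in the recent preprint \cite{O}. We do not settle that conjecture. Our subject is the geometric criterion for general kernels found in \cite{JM2}.

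\subsection{The distance to symmetric measures}
Following Mattila \cite{M}, call $x$ a \emph{symmetric point} of a measure $\nu$, and write $x\in\Sy(\nu)$, if
$$\int_{B(x,r)}K(x-y)|x-y|^s\,d\nu(y)=0\quad\text{for all }r>0 .$$
The measure $\nu$ is \emph{symmetric} if $\supp\nu\subset\Sy(\nu)$. Let $\Sy_s$ be the class of symmetric measures in $\Ms$.

Fix a smooth $\varphi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,3]$ and is supported in $[0,4)$, and put $\varphi_{x,r}(y)=\varphi(|x-y|/r)$. Let $\F_{x,r}$ be the set of $\frac1r$-Lipschitz functions with compact support in $B(x,4r)$. Define
$$\alpha_{\mu,\nu}(B(x,r))=\sup_{f\in\F_{x,r}}\Bigl|\frac1{r^s}\int\varphi_{x,r}f\,d(\mu-c_{\mu,\nu}\nu)\Bigr|,\qquad c_{\mu,\nu}=\frac{\int\varphi_{x,r}\,d\mu}{\int\varphi_{x,r}\,d\nu},$$
with $c_{\mu,\nu}=0$ if the denominator vanishes. For $\mathbb S\subset\Sy_s$ put
\begin{align*}
\alpha_{\mu,\mathbb S}(B(x,r))&=\inf\{\alpha_{\mu,\nu}(B(x,r)):\nu\in\mathbb S,\ x\in\Sy(\nu),\ \supp\nu\cap B(x,r/8)\ne\varnothing\},\\
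\alpha_{\mu}(B(x,r))&=\inf\{\alpha_{\mu,\nu}(B(x,r)):\nu\in\Sy_s,\ x\in\Sy(\nu)\}.
\end{align*}
These are the coefficients of \cite{JM2} and \cite{JM1} respectively. Clearly $\alpha_\mu\le\alpha_{\mu,\mathbb S}$. Two properties of a class $\mathbb S$ are considered in \cite{JM2}.
\begin{enumerate}
\item[(SB)] There is $C_{\rm sb}$ such that $\nu(B(x,(1+\tau)r)\setminus B(x,r))\le C_{\rm sb}\tau\,\nu(B(x,r))$ whenever $\nu\in\mathbb S$, $0<\tau\le1$ and $B(x,r/2)$ meets $\supp\nu$.
\item[(RS)] There is $\Theta\ge1$ such that, if $\nu\in\mathbb S$, $x\in\supp\nu$ and $r>0$, then $\nu$ is invariant either under $y\mapsto2x-y$ in $B(x,r)$, or under $y\mapsto2\wt x-y$ in $B(\wt x,64\Theta r)$ for some $\wt x\in\supp\nu\cap B(x,\Theta r)$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 3.4]{JM2}}]\label{JMthm}
Let $\mu\in\Ms$ and let $T$ be bounded in $L^2(\mu)$. If $\mathbb S$ satisfies {\rm(SB)} and {\rm(RS)}, and $\lim_{r\to0}\alpha_{\mu,\mathbb S}(B(x,r))=0$ $\mu$-almost everywhere, then $T$ exists in principal value.
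\end{thm}

For homogeneous kernels, the condition
\begin{equation}\label{alpha0}
\lim_{r\to0}\alpha_\mu(B(x,r))=0\quad\text{for $\mu$-almost every }x
\end{equation}
is necessary for principal values to exist \cite{JM1}. Theorem \ref{JMthm} gives a converse for the Riesz and Huovinen kernels, whose symmetric measures have been classified. Remark 3.5 of \cite{JM2} asks whether the theorem holds with $\mathbb S=\Sy_s$. To our knowledge this has remained open. The next two theorems give the answer.

\begin{thm}\label{yes}
Let $\mu\in\Ms$ and let $T$ be bounded in $L^2(\mu)$. Then $T$ exists in principal value in each of the following cases:
\begin{enumerate}
\item[(a)] $s>d-1$ and \eqref{alpha0} holds;
\item[(b)] $s>d-2$, the kernel is polynomial, and \eqref{alpha0} holds;
\item[(c)] $\lim_{r\to0}\alpha_{\mu,\mathbb S}(B(x,r))=0$ $\mu$-almost everywhere for a class $\mathbb S$ satisfying {\rm(SB)}.
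\end{enumerate}
\end{thm}

Part (c) removes (RS) from Theorem \ref{JMthm} in all dimensions. By part (b), condition \eqref{alpha0} is necessary and sufficient for every $L^2(\mu)$ bounded polynomial kernel in codimension less than two. This covers all polynomial kernels in the plane, and no classification of their symmetric measures is needed.

Both ranges of $s$ are optimal, including at the endpoints.

\begin{thm}\label{no}
Let $0<s\le d-1$. There are a homogeneous kernel $K$, smooth away from the origin, and a non-zero compactly supported $\mu\in\Ms$ such that
\begin{enumerate}
\item $T$ is bounded in $L^2(\mu)$;
\item $\alpha_{\mu,\Sy_s}(B(x,r))\to0$ as $r\to0$, uniformly for $x\in\supp\mu$;
\item $\lim_{r\to0}T_r\mu(x)$ fails to exist for $\mu$-almost every $x$.
\end{enumerate}
If $s\le d-2$, one can take $K(x)=x_1x_2x_d/|x|^{s+3}$.
\end{thm}

\subsection{On smooth truncations}
The failure in Theorem \ref{no} is caused only by the sharp edge of the truncation. A \emph{cutoff} is a Lipschitz function $\chi:[0,\infty)\to\R$ equal to $0$ near the origin and to $1$ near infinity. Put
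$$T^\chi_r\sigma(x)=\int K(x-y)\chi(|x-y|/r)\,d\sigma(y).$$
We say that $T$ \emph{exists in smooth principal value} if, for each finite complex measure $\sigma$ and $\mu$-almost every $x$, the limit $\lim_{r\to0}T_r^\chi\sigma(x)$ exists for all cutoffs and does not depend on $\chi$. Adapting the terminology of \cite{JM1}, we say that $T$ has \emph{small local action} at $x$ if
\begin{equation}\label{sla}
\lim_{r\to0}\int K(x-y)\psi(|x-y|/r)\,d\mu(y)=0\quad\text{for every }\psi\in\Lip_0((0,\infty)).
\end{equation}

\begin{thm}\label{smooth}
Let $s\in(0,d)$, let $\mu\in\Ms$, and let $T$ be bounded in $L^2(\mu)$.
\begin{enumerate}
\item[(a)] $T$ exists in smooth principal value if and only if it has small local action $\mu$-almost everywhere. Condition \eqref{alpha0} is sufficient for this, and it is also necessary if $K$ is homogeneous.
\item[(b)] $T$ exists in principal value if and only if, for $\mu$-almost every $x$,
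\begin{equation}\label{annuli}
\lim_{r\to0}\ \sup_{r<t\le2r}\Bigl|\int_{r<|x-y|\le t}K(x-y)\,d\mu(y)\Bigr|=0.
\end{equation}
\end{enumerate}
\end{thm}

Theorems \ref{yes} and \ref{smooth} are deduced from Theorem \ref{general} below, which assumes neither $L^2$ boundedness nor a global growth condition. Part (b) of Theorem \ref{yes} also requires a rigidity property of symmetric measures, Proposition \ref{spheres}. Theorem \ref{no} is proved in Sections \ref{blocks} and \ref{gluing}.

\section{Preliminaries and Notation}

\begin{itemize}
\item Measures are non-negative, Borel and locally finite unless we say otherwise. Balls are open. $\Lip_0(U)$ denotes the Lipschitz functions with compact support in $U$.
\item Constants $C,c>0$ depend only on $d,s,K,\varphi$ and, where relevant, $C_{\rm sb}$. Other dependence is shown by a subscript.
\item We write $\overline D_\mu(x)=\limsup_{r\to0}r^{-s}\mu(B(x,r))$ and $T_*\sigma=\sup_{r>0}|T_r\sigma|$. Since $T_r^\chi\sigma=\int_0^\infty\chi'(t)T_{tr}\sigma\,dt$, we have $|T_r^\chi\sigma|\le C_\chi T_*\sigma$.
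\item The cutoff $\chi_0$ equals $0$ on $[0,1]$, $t-1$ on $[1,2]$, and $1$ on $[2,\infty)$.
\item A point $x$ is symmetric for $\nu\in\Ms$ exactly when the image of $K(x-y)\,d\nu(y)$ under $y\mapsto|x-y|$ is the zero measure on $(0,\infty)$.
\item We put $\mu_{x,r}(A)=r^{-s}\mu(x+rA)$. This operation preserves $\Ms$, and preserves $\Sy_s$ if $K$ is homogeneous.
\item We put $\dd(\mu,\nu)=\sup_{f\in\F_{0,1}}|\int f\,d(\mu-\nu)|$. Weak convergence of measures implies convergence in $\dd$, by the Arzel\`a--Ascoli theorem.
\end{itemize}
Functions in $\F_{x,r}$ are bounded by $4$, and $|1-c_{\mu,\nu}|\int\varphi_{x,r}\,d\nu\le|\int\varphi_{x,r}\,d(\mu-\nu)|$. Hence
\begin{equation}\label{alphad}
\alpha_{\mu,\nu}(B(x,r))\le C\,\dd(\mu_{x,r},\nu_{x,r}).
\end{equation}
The left side does not change when $\nu$ is multiplied by a positive constant.

We use one result from non-homogeneous Calder\'on--Zygmund theory (\cite{NTV1}; see also \cite[Chapter 2]{To}). If $\mu\in\Ms$ and $T$ is bounded in $L^2(\mu)$, then
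\begin{equation}\label{weak}
\mu(\{T_*\sigma>t\})\le C_{\mu}\|\sigma\|/t
\end{equation}
for all $t>0$ and all finite complex measures $\sigma$.

\section{The general theorem}

\subsection{Statement}
For a finite measure $\mu$ and $n\in\mathbb Z$, put
$$S_n(x)=T^{\chi_0}_{2^{-n}}\mu(x),\qquad \omega(x)=\limsup_{n\to\infty}|S_{n+1}(x)-S_n(x)|.$$

\begin{thm}\label{general}
Let $K$ be an $s$-dimensional kernel and $\mu$ a finite measure. For $\mu$-almost every $x$ with $\overline D_\mu(x)<\infty$ and $\sup_n|S_n(x)|<\infty$,
$$\limsup_{n,n'\to\infty}|S_n(x)-S_{n'}(x)|\le C\inf_{m\in\mathbb N}\bigl(m\,\omega(x)+2^{-m}\overline D_\mu(x)\bigr).$$
In particular, $S_n(x)$ converges at almost every such point where $\omega(x)=0$.
\end{thm}

\begin{cor}\label{pointwise}
Let $\mu$ be finite. For $\mu$-almost every $x$ with $\overline D_\mu(x)<\infty$ and $T_*\mu(x)<\infty$, the following hold.
\begin{enumerate}
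\item[(a)] The limits $\lim_{r\to0}T^\chi_r\mu(x)$ all exist and coincide if and only if \eqref{sla} holds.
\item[(b)] The limit $\lim_{r\to0}T_r\mu(x)$ exists if and only if \eqref{annuli} holds.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity is clear; in (a), compare the cutoffs $\chi_0$ and $\chi_0+\psi$.

If \eqref{sla} holds, then $\omega(x)=0$, so we may assume that $S_n(x)$ converges. For $r=2^{-n}t$ with $t\in[1,2]$, the difference $T_r^\chi\mu(x)-S_n(x)$ is the integral in \eqref{sla} at scale $2^{-n}$ with $\psi=\chi(\cdot/t)-\chi_0$. These functions $\psi$ are supported in a fixed compact subset of $(0,\infty)$ and form a compact set in the uniform norm. Since $\overline D_\mu(x)<\infty$, the convergence in \eqref{sla} is uniform over them. This proves (a).

If \eqref{annuli} holds, then $S_n(x)-T_r\mu(x)\to0$ uniformly for $2^{-n-1}\le r\le2^{-n}$, because $S_n=\int_1^2T_{2^{-n}t}\mu\,dt$. So $\omega(x)=0$, and (b) follows.
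\end{proof}

\subsection{Scheme of proof}
As in \cite{MV} and \cite{JM2}, we compare the truncated integral at $x$ with a local average of a weak limit of the truncations. In those papers the average is taken over a ball. Its boundary produces an error term, which is treated in \cite{JM2} by means of (RS).

We average against a Lipschitz bump of radius $r$ instead. By antisymmetry, the interactions at distances below $2^{-m}r$ then contribute $O(2^{-m})$. By smoothness of the kernel, the interactions at distances above $2^mr$ vary by $O(2^{-m})$ across the bump. Each of the $2m$ scales in between costs at most $\omega$.

The weak limit is obtained without $L^2$ boundedness from a simple version of the suppressed kernels of Nazarov, Treil and Volberg \cite{NTV2}. Non-doubling scales are handled in the manner of David and Mattila \cite{DM}. A related comparison, between principal values and a martingale on Cantor sets, is made in \cite{CDMV}.

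\section{Main applications}

In this section $\mu\in\Ms$. We prove Theorems \ref{smooth} and \ref{yes}, assuming Theorem \ref{general} and the following proposition.

\begin{prop}\label{spheres}
Let $d\ge2$ and $s>d-2$, and let $K\not\equiv0$ be a polynomial kernel. Then every $\nu\in\Sy_s$ gives zero mass to every sphere.
\end{prop}

\subsection{Two lemmas}
The first lemma is a standard reduction; compare \cite[Section 8.2]{To}.

\begin{lemma}\label{reduction}
Let $T$ be bounded in $L^2(\mu)$. Suppose that, for every ball $B$, the principal value of $\mu|_B$ exists $\mu$-almost everywhere in $B$. Then $T$ exists in principal value. The same holds for smooth principal values.
\end{lemma}

\begin{proof}
By \eqref{weak}, the set of $\sigma$ whose (smooth) principal value exists $\mu$-almost everywhere is a closed subspace for the total variation norm. It contains the measures supported on compact $\mu$-null sets. It also contains $f\mu$ for $f\in\Lip_0(B)$. Indeed, for $x\in B$ we can write $f(y)=f(x)+(f(y)-f(x))$, and the second term gives an absolutely convergent integral over $B$. These two families span a dense subspace.
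\end{proof}

The second lemma is essentially \cite[Theorem 1.4]{JM1}, whose argument goes back to \cite{M}. We include the proof because our test functions are different.

\begin{lemma}\label{tangent}
\begin{enumerate}
\item[(i)] If $\alpha_\mu(B(x,r))\to0$ as $r\to0$, then \eqref{sla} holds at $x$.
\item[(ii)] Suppose that $K$ is homogeneous and \eqref{sla} holds $\mu$-almost everywhere. Then, for $\mu$-almost every $x$, every weak limit $\nu$ of measures $\mu_{x,r_j}$ with $r_j\to0$ satisfies $\nu\in\Sy_s$ and $0\in\Sy(\nu)$. Moreover \eqref{alpha0} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\supp\psi\subset(0,R)$. The function $y\mapsto r^sK(x-y)\psi(|x-y|/r)$ is $C_\psi/r$-Lipschitz and is supported in $B(x,Rr)$. Its integral against $\nu$ vanishes whenever $x\in\Sy(\nu)$. So the integral in \eqref{sla} is at most $C_\psi\alpha_\mu(B(x,Rr))$ in modulus.

(ii) Choose a countable set of $\psi_i\in\Lip_0((0,\infty))$ that is uniformly dense in $\Lip_0((1/n,n))$ for each $n\geq 2$. By Egorov's theorem, $\mu$-almost all of $\R^d$ is covered by countably many sets $E$ on which \eqref{sla} holds uniformly for each $\psi_i$. Let $x\in E$ be a density point of such a set, and let $\mu_{x,r_j}\to\nu$. Then $\nu\in\Ms$.

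Take $z\in\supp\nu\cup\{0\}$. Since $\mu(B(x,r)\setminus E)=o(r^s)$, there are $x_j\in E$ with $(x_j-x)/r_j\to z$. By homogeneity,
$$\int K(z-y)\psi_i(|z-y|)\,d\nu(y)=\lim_{j\to\infty}\int K(x_j-y)\psi_i(|x_j-y|/r_j)\,d\mu(y)=0 .$$
Hence $z\in\Sy(\nu)$. Finally, \eqref{alpha0} follows from \eqref{alphad} and the weak compactness of $\Ms$.
\end{proof}

\subsection{Theorem \ref{smooth}}
For each ball $B$ we have $T_*(\mu|_B)<\infty$ $\mu$-almost everywhere, by \eqref{weak}. Apply Corollary \ref{pointwise} to $\mu|_B$, and then Lemma \ref{reduction}. This gives the sufficiency of \eqref{sla} and \eqref{annuli}. Their necessity follows by taking $\sigma=\mu|_B$. The assertions about \eqref{alpha0} are Lemma \ref{tangent}. \qed

\subsection{Theorem \ref{yes}}
In all three cases \eqref{alpha0} holds, so $T$ exists in smooth principal value. Put $A(x,r,\kap)=\{y:r\le|x-y|\le(1+\kap)r\}$. If $\chi$ rises linearly from $0$ to $1$ on $[1,1+\kap]$, then
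$$|T_r(\mu|_B)(x)-T^\chi_r(\mu|_B)(x)|\le Cr^{-s}\mu(A(x,r,\kap)).$$
The smooth limit does not depend on $\kap$. By Lemma \ref{reduction}, it is therefore enough to show that
\begin{equation}\label{thin}
\lim_{\kap\to0}\limsup_{r\to0}r^{-s}\mu(A(x,r,\kap))=0\quad\text{for $\mu$-almost every }x.
\end{equation}

(a) The annulus is covered by $C\kap^{1-d}$ balls of radius $\kap r$. So its measure is at most $C\kap^{s-d+1}r^s$.

(b) We may assume that $d\ge2$ and $K\not\equiv0$. If \eqref{thin} fails at $x$, there are $r_j\to0$ and $\kap_j\to0$ with $\inf_j\mu_{x,r_j}(A(0,1,\kap_j))>0$. A weak limit of a subsequence gives positive mass to the unit sphere. By Lemma \ref{tangent}(ii) and Proposition \ref{spheres}, this can happen only for $x$ in a null set.

(c) We argue as in \cite[Lemma 7.1]{JM2}. Let $\kap\le1/4$. Choose $0\le f\le1$ with $\kap f\in\F_{x,r}$, equal to $1$ on $A(x,r,\kap)$, and vanishing unless $(1-\kap)r<|x-y|<(1+2\kap)r$. If $\nu$ competes in the definition of $\alpha_{\mu,\mathbb S}(B(x,r))$, then (SB) gives $\int f\,d\nu\le C\kap\int\varphi_{x,r}\,d\nu$. Thus
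$$r^{-s}\mu(A(x,r,\kap))\le\kap^{-1}\alpha_{\mu,\mathbb S}(B(x,r))+C\kap,$$
and \eqref{thin} follows. \qed

\section{The proof of Theorem \ref{general}}

Fix $D,\omega,L>0$ and $n_0\in\mathbb N$. Let $E$ be the set of points $x$ such that
\begin{itemize}
\item $\mu(B(x,r))\le Dr^s$ for $r\le2^{-n_0}$,
\item $|S_{n+1}(x)-S_n(x)|\le\omega$ for $n\ge n_0$, and
\item $|S_n(x)|\le L$ for all $n\in\mathbb Z$.
\end{itemize}
This set is closed, and we assume that it is non-empty. We shall find a function $U$ such that, for $\mu$-almost every $x\in E$ and all $m\ge1$,
\begin{equation}\label{goal}
\limsup_{n\to\infty}|S_n(x)-U(x)|\le C(m\omega+2^{-m}D).
\end{equation}
The theorem follows by letting $D,\omega,L$ range over the positive rationals and $n_0$ over $\mathbb N$.

\subsection{The weak limit}
Let $\Phi(x)=\dist(x,E)$, and let $x^*$ be a point of $E$ nearest to $x$. If $t\ge\Phi(x)/2$, then $B(x,t)\subset B(x^*,3t)$. For such $t$ we therefore have
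\begin{equation}\label{growth}
\mu(B(x,t))\le3^sDt^s\ \text{ if }3t\le2^{-n_0},\qquad \mu(B(x,t))\le D't^s\ \text{ in any case},
\end{equation}
where $D'$ depends on $D,n_0,s$ and $\|\mu\|$. Define
\begin{gather*}
w_n(x,y)=\chi_0\Bigl(\frac{|x-y|}{\max\{2^{-n},\min(\Phi(x),\Phi(y))\}}\Bigr),\\
U_n(x)=\int K(x-y)w_n(x,y)\,d\mu(y).
\end{gather*}
The weight $w_n$ is symmetric in $x$ and $y$, and $U_n=S_n$ on $E$.

\begin{lemma}\label{weaklimit}
The functions $U_n$ are uniformly bounded. If $U$ is a weak-$*$ limit of a subsequence in $L^\infty(\mu)$, then for $n\ge n_0+3$ and $g\in\Lip_0(\R^d)$,
\begin{equation}\label{key}
\Bigl|\int g\,(U-U_n)\,d\mu\Bigr|\le CD\,2^{-n}\|g\|_{\Lip}\,\mu(\{g\ne0\}).
\end{equation}
\end{lemma}

\begin{proof}
Let $t=\max(2^{-n},\Phi(x))$. Since $\Phi$ is $1$-Lipschitz, $w_n(x,y)=0$ for $|x-y|\le t/2$. Also $w_n(x,y)=1$ for $|x-y|\ge2t$. Choose $j$ with $2^{-j}\le t<2^{1-j}$, and compare the integrands defining $U_n(x)$ and $S_j(x^*)$. For $|x-y|\le4t$ both are $O(t^{-s})$. For $|x-y|>4t$ they differ by at most $Ct|x-y|^{-s-1}$. By \eqref{growth}, $|U_n(x)|\le L+CD'$.

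Now let $n'>n$. As $K$ is odd,
$$\int g\,(U_{n'}-U_n)\,d\mu=\frac12\iint K(x-y)(w_{n'}-w_n)(x,y)\,(g(x)-g(y))\,d\mu(x)\,d\mu(y).$$
The integrand is symmetric, and it vanishes unless $g(x)\ne0$ or $g(y)\ne0$. Moreover $w_{n'}-w_n$ vanishes unless $\Phi(x)/2<|x-y|<2^{1-n}$. Splitting into dyadic annuli and using \eqref{growth}, we get
$$\int_{\Phi(x)/2<|x-y|<2^{1-n}}|x-y|^{1-s}\,d\mu(y)\le CD2^{-n}.$$
This proves \eqref{key} with $U_{n'}$ in place of $U$. Let $n'\to\infty$ along the subsequence.
\end{proof}

From now on, $x\in E\cap\supp\mu$ is a Lebesgue point, with respect to $\mu$, of both $U$ and $\mathbf 1_E$. Almost every point of $E$ has this property. Put $B_n=B(x,2^{-n})$, and call $n$ \emph{doubling} if $\mu(B_{n-1})\le2^{s+1}\mu(B_n)$.

\subsection{Doubling scales}
Fix $m$, and let $n\to\infty$ through doubling values. Put $g=1-\chi_0(2^n|\cdot-x|)$, and let $\langle\cdot\rangle$ denote the mean with respect to $g\mu$. Then $\{g\ne0\}=B_{n-1}$ and $\int g\,d\mu\ge2^{-s-1}\mu(B_{n-1})$. By the choice of $x$, we have $\langle U\rangle\to U(x)$ and $\langle\mathbf 1_E\rangle\to1$. Lemma \ref{weaklimit} now gives
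\begin{equation}\label{mean}
|U(x)-\langle\mathbf 1_ES_{n+m}\rangle|\le CD2^{-m}+o(1).
\end{equation}

Let $y\in E\cap B_{n-1}$. The truncated kernel defining $S_{n-m}$ has gradient at most $C(2^{m-n}+|z|)^{-s-1}$ at almost every $z$. Hence
$$|S_{n-m}(y)-S_{n-m}(x)|\le C2^{-n}\int\frac{d\mu(z)}{(2^{m-n}+|x-z|)^{s+1}}\le CD2^{-m}+o(1),$$
where the $o(1)$ term accounts for $|x-z|\ge2^{-n_0}$. Since $x,y\in E$, we also have $|S_{n+m}(y)-S_{n-m}(y)|\le2m\omega$ and $|S_{n-m}(x)-S_n(x)|\le m\omega$. Combining these estimates with \eqref{mean} and $|S_n(x)|\le L$, we obtain \eqref{goal} along the doubling values of $n$.

\subsection{The remaining scales}
Put $\theta_j=2^{js}\mu(B_j)$. We always have $|S_{j+1}(x)-S_j(x)|\le C\theta_{j-1}$, and $\theta_j<\theta_{j-1}/2$ if $j$ is not doubling.

Suppose that there are infinitely many doubling values. For large $n$, let $n'$ be the largest doubling value with $n'\le n$. Then $n'\to\infty$ as $n\to\infty$, and $\theta_j\le2^{n'-j}D$ for $n'\le j\le n$. Therefore
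$$|S_n(x)-S_{n'}(x)|\le\sum_{i\ge0}\min(\omega,C2^{-i}D)\le m\omega+C2^{-m}D,$$
which gives \eqref{goal}.

If there are only finitely many doubling values, then $\theta_j$ decays geometrically and $S_n(x)$ converges. At such points we redefine $U(x)$ to be the limit. This completes the proof. \qed

\section{Symmetric measures and spheres}

Here we prove Proposition \ref{spheres}. We show that one sphere of positive mass forces a whole family of concentric ones, and that these are incompatible with each other. The cancellation of singularities at mirror points is a familiar device in the theory of the spherical mean transform; see Agranovsky and Quinto \cite{AQ}. The version needed here is proved directly.

Replacing $P$ by the real or imaginary part of a component, we may assume that $P$ is a non-zero real polynomial, homogeneous of odd degree $k$. Let $\nu\in\Sy_s$, and write $\Sigma_\rho=\{|y|=\rho\}$. After a translation and a dilation, suppose for a contradiction that $\nu(\Sigma_1)>0$.

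We write $y=\rho\theta$ with $\theta\in\Sigma_1$, and $p=P|_{\Sigma_1}$. The symbols $\nabla$ and $\Delta$ denote the gradient and Laplacian on $\Sigma_1$. In this section
$$m=\frac{d-3}2,\qquad \Lambda=m(m+1).$$
Let $\nu_\rho$ be the image of $\rho^{-m-1}\nu|_{\Sigma_\rho}$ under $y\mapsto y/\rho$.

\subsection{Spheres of symmetric points}

\begin{lemma}\label{analytic}
We have $\nu_\rho(\{p=0\})=0$ for all $\rho$. If $\nu(\Sigma_a)>0$, then $\Sigma_a\subset\Sy(\nu)$.
\end{lemma}

\begin{proof}
The zero set of a non-zero real analytic function on a sphere is covered by countably many submanifolds of dimension $d-2$. It is $\nu$-null, because $\nu\in\Ms$ and $s>d-2$. This proves the first assertion.

By uniqueness for the Laplace transform, $\Sy(\nu)$ is the common zero set of the functions
$$H_z(x)=\int P(x-y)e^{-z|x-y|^2}\,d\nu(y),\qquad z>0.$$
Each $H_z$ is real analytic and vanishes on $\supp\nu$. If $\nu(\Sigma_a)>0$, it must therefore vanish on all of $\Sigma_a$.
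\end{proof}

Suppose that $\nu(\Sigma_a)>0$, and let $g$ be a real polynomial. For $y\ne0$ put $f_y(v)=g(v)P(av-y)$, $v\in\Sigma_1$. Let $W_y(q)$ be the density of the image of $f_y(v)\,d\mathcal H^{d-1}(v)$ under
$$v\mapsto q=|av-y|^2=(a-\rho)^2+a\rho|v-\theta|^2 .$$
Every point $av$ is symmetric, so Fubini's theorem gives
\begin{equation}\label{zero}
\int W_y(q)\,d\nu(y)=0\quad\text{for almost every }q .
\end{equation}

Let $\bar f_y(\tau)$ be the mean of $f_y$ over $\{v\in\Sigma_1:|v-\theta|^2=\tau\}$. This is a polynomial in $\tau$ of bounded degree, with coefficients locally bounded in $y\neq0$. It satisfies $\bar f_y(4)=f_y(-\theta)$ and
$$\bar f_y(\tau)=f_y(\theta)+\frac{\Delta f_y(\theta)}{2(d-1)}\,\tau+O(\tau^2).$$
In polar coordinates about $\theta$ we find, with a constant $c_d>0$,
\begin{equation}\label{W}
W_y(q)=\frac{c_d}{a\rho}\bigl[\tau(1-\tau/4)\bigr]^m\bar f_y(\tau)\,\mathbf 1_{(0,4)}(\tau),\qquad \tau=\frac{q-(a-\rho)^2}{a\rho}.
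\end{equation}

\subsection{A second sphere}

\begin{lemma}\label{second}
$\nu(\Sigma_3)>0$.
\end{lemma}

\begin{proof}
Take $a=1$. The function $|u|^m\mathbf 1_{\{u<0\}}$ is not a polynomial on $(-1,1)$. So there is a bounded function $\Psi$, supported in $[-1,1]$ and orthogonal to the polynomials of degree at most $d$, with $\int_{-1}^0\Psi(u)|u|^m\,du=1$. For small $\eps$ put
$$I_\eps(y)=\eps^{-m-1}\int\Psi\Bigl(\frac{q-4}\eps\Bigr)W_y(q)\,dq .$$
Then $\int I_\eps\,d\nu=0$ by \eqref{zero}, and $I_\eps(y)=0$ unless $1/2\le\rho\le4$.

For such $\rho$, let $q_\pm=(1\pm\rho)^2$. By \eqref{W}, for $3<q<5$ and $q\neq q_\pm$,
$$|W_y^{(j)}(q)|\le C_{g,j}\dist(q,\{q_-,q_+\})^{m-j}.$$
Let $b=\dist(4,\{q_-,q_+\})$. If $b\le2\eps$, then $|I_\eps(y)|\le C_g$, because $m>-1$. If $b>2\eps$, Taylor's formula and the vanishing moments give $|I_\eps(y)|\le C_g(\eps/b)^{d+1-m}$. So $I_\eps$ is uniformly bounded, and $I_\eps(y)\to0$ unless $\rho\in\{1,3\}$.

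When $\rho=1$ we have $\tau=q$, and
$$I_\eps(y)\to c_df_y(-\theta)=-2^kc_d\,g(-\theta)p(\theta).$$
If $\nu(\Sigma_3)=0$, dominated convergence gives $\int g(-\theta)p(\theta)\,d\nu_1(\theta)=0$ for all polynomials $g$. Then $p\nu_1=0$, and $\nu_1=0$ by Lemma \ref{analytic}. This is a contradiction.
\end{proof}

\subsection{The reflection lemma}
Let $M$ be the signed measure on $(0,\infty)$ that is the image of $\rho^{-m-1}g(\theta)p(\theta)\,d\nu(y)$ under $y\mapsto\rho$. It depends on $g$ but not on $a$.

\begin{lemma}\label{reflect}
Let $\nu(\Sigma_a)>0$ and $0<h<a$, and put $b=a-h$, $b'=a+h$. Then $\nu_b=\nu_{b'}$. Near $u=0$, the measure $M(b'+du)-M(b-du)$ has a density with one-sided limits at $0$. The jump of this density at $0$ is
\begin{equation}\label{jump}
J(b,b')=\frac{X+Y}2\Bigl(\frac1b+\frac1{b'}\Bigr)-\frac Xa,
\end{equation}
where $X=\int p\,(\Delta g-\Lambda g)\,d\nu_b$ and $Y=\int(2\nabla g\cdot\nabla p+g\Delta p)\,d\nu_b$.
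\end{lemma}

\begin{proof}
Fix $q_0<a^2$ and consider $q<q_0$. Only the compact shell $|a-\rho|\le\sqrt{q_0}$ contributes to \eqref{zero}, and there $\tau<2$. Expand
$$(1-\tau/4)^m\bar f_y(\tau)=\sum_{j\ge0}e_j(y)\tau^j .$$
By Cauchy's estimates, $|e_j(y)|\le C'3^{-j}$ uniformly on the shell. The first two coefficients are given by
$$e_0=f_y(\theta),\qquad (m+1)e_1=\tfrac14(\Delta f_y-\Lambda f_y)(\theta).$$
With $q_y=(a-\rho)^2$, formula \eqref{W} becomes
$$W_y(q)=c_d\sum_{j\geq0}e_j(y)(a\rho)^{-m-1-j}(q-q_y)_+^{m+j}.$$

Apply the Riemann--Liouville derivative of order $m+1$ to \eqref{zero}. For odd $d$ this is an ordinary distributional derivative. For even $d$, it is convolution with $u_+^{-1/2}/\sqrt\pi$ followed by $d/2$ derivatives. In either case its value on $\{q<q_0\}$ depends only on the data on that set. It sends $u_+^m$ to $\Gamma(m+1)\delta_0$, and $u_+^{m+j}$ to $\Gamma(m+j+1)u_+^{j-1}/(j-1)!$ for $j\ge1$. The terms with $j\ge2$ sum to a continuous function. We conclude that
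$$\int\rho^{-m-1}\Bigl[f_y(\theta)\,\delta_{q_y}+\frac{(\Delta f_y-\Lambda f_y)(\theta)}{4a\rho}\,\mathbf 1_{(q_y,\infty)}\Bigr]d\nu(y)$$
is a continuous function on $\{q<a^2\}$.

Now $f_y(\theta)=(a-\rho)^kg(\theta)p(\theta)$, and $k$ is odd. In the variable $t=\sqrt q\in(0,a)$, the first term is therefore the measure $t^k[M(a-dt)-M(a+dt)]$. So $M(a+dt)-M(a-dt)$ has density
\begin{equation}\label{density}
\frac{t^{1-k}}{2a}\int_{|a-\rho|<t}\rho^{-m-2}(\Delta f_y-\Lambda f_y)(\theta)\,d\nu(y)+(\text{a continuous function}).
\end{equation}
In particular it has no atom at $t=h$. Thus $\int gp\,d\nu_b=\int gp\,d\nu_{b'}$ for all $g$, and $\nu_b=\nu_{b'}$ by Lemma \ref{analytic}.

To compute the jump, let $\rho\neq a$ and $\beta=a/(a-\rho)$, so that
$$P(av-y)=(a-\rho)^kP(\theta+\beta(v-\theta)).$$
Let $H(\theta)$ be the trace of the Hessian of $P$ on $\theta^\perp$. At $v=\theta$, the function $P(\theta+\beta(v-\theta))$ has spherical gradient $\beta\nabla p$ and spherical Laplacian $\beta^2H-\beta(d-1)kp$. The case $\beta=1$ shows that the latter equals $\beta\Delta p+\beta(\beta-1)H$. Therefore
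$$\frac{(\Delta f_y-\Lambda f_y)(\theta)}{(a-\rho)^k}=p(\Delta g-\Lambda g)+\frac a{a-\rho}(2\nabla g\cdot\nabla p+g\Delta p)+\frac{a\rho}{(a-\rho)^2}\,gH .$$
The jump of \eqref{density} at $t=h$ comes from the spheres $\rho=b$ and $\rho=b'$. The two terms containing $H$ cancel, and we are left with
$$J(b,b')=\frac{hX}{2a}\Bigl(\frac1b-\frac1{b'}\Bigr)+\frac Y2\Bigl(\frac1b+\frac1{b'}\Bigr).$$
This is \eqref{jump}, because $h^2=a^2-bb'$ and $2a=b+b'$.
\end{proof}

\subsection{Proof of Proposition \ref{spheres}}
Start from Lemma \ref{second} and apply Lemma \ref{reflect} with $h=2$ and $a=3,5,7,\dots$. We find that $\nu(\Sigma_a)>0$ for every odd $a\geq1$, and that $\nu_1=\nu_5=\nu_9=\nu_{13}$.

Consider the pairs $(b,b')=(1,9),(5,13),(1,13),(5,9)$, whose midpoints are $5,9,7,7$. They all have the same $X$ and $Y$. The measures $M(b'+du)-M(b-du)$ for the first two pairs have the same sum as those for the last two. Hence
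$$J(1,9)+J(5,13)=J(1,13)+J(5,9).$$
By \eqref{jump}, this says that $(\frac15+\frac19-\frac27)X=0$. So $\int p\,(\Delta g-\Lambda g)\,d\nu_1=0$ for every polynomial $g$.

If $g$ is a spherical harmonic of degree $\ell$, then
$$\Delta g-\Lambda g=-\Bigl(\ell+\frac{d-1}2\Bigr)\Bigl(\ell+\frac{d-3}2\Bigr)g,$$
and the factor is non-zero for $\ell\ge1$. Thus $p\nu_1$ is a constant multiple of surface measure. Since $\nu_1\ge0$ and $p$ takes both signs, the constant is zero. Lemma \ref{analytic} gives $\nu_1=0$, a contradiction. \qed

\section{The building blocks}\label{blocks}

We turn to Theorem \ref{no}. As in \cite{JN}, the measure is a Cantor-type measure with widely separated scales. At each scale, most of the mass lies near two spherical caps whose contributions cancel at the centre of the sphere. A small mass is placed slightly off the centre, where a sharp truncation separates the two caps. Moving a piece of relative mass $\delta^s$ there costs only $O(\delta^{2s}+\delta^{s+2})$ in the square of the $L^2$ norm.

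\subsection{The kernels and the caps}
Write $x=(x',x_d)$ with $x'\in\R^{d-1}$, and put $\gamma=10^{-3}/d$. We treat two cases together.

\smallskip
\emph{Case I: $0<s\le d-1$.} Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=1$ on $[0,\gamma]$ and $\zeta=0$ on $[2\gamma,\infty]$. Put
$$K(x)=\frac{x_1}{|x|^{s+1}}\,\zeta\Bigl(\frac{|x'|}{|x_d|}\Bigr).$$
Let $\lambda_+$ be normalized surface measure on $\{|y|=1,\ y_d>0,\ |y'-\frac\gamma2e_1|\le\frac\gamma4\}$.

\smallskip
\emph{Case II: $0<s\le d-2$.} Put $K(x)=x_1x_2x_d/|x|^{s+3}$. Let $\lambda_+$ be normalized $\mathcal H^{d-2}$ on $\{|y|=1,\ y_d=\frac12,\ y_1\ge\frac14,\ y_2\ge\frac14\}$.

\smallskip
In both cases $K$ is homogeneous, smooth away from $0$, odd in $x_1$, and satisfies
\begin{equation}\label{poisson}
|K(x)|\le C|x_d|\,|x|^{-s-1}.
\end{equation}
Let $\lambda_-$ be the reflection of $\lambda_+$ in $\{y_1=0\}$, and put $\lambda=\frac12(\lambda_++\lambda_-)$. Then $\lambda(B(x,r))\le Cr^s$ and $0\in\Sy(\lambda)$. On $\supp\lambda_+$ we have $y_1\ge\gamma/4$ and $K(y)\ge c$.

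Let $\A$ be the set of positive multiples of measures $\nu\in\Sy_s$ with $0\in\Sy(\nu)$ and $\supp\nu\cap B(0,1/8)\ne\varnothing$. Write $\dd(\mu,\A)=\inf_{\nu\in\A}\dd(\mu,\nu)$. By \eqref{alphad},
\begin{equation}\label{alphaA}
\alpha_{\mu,\Sy_s}(B(x,r))\le C\,\dd(\mu_{x,r},\A).
\end{equation}
By \eqref{poisson}, $\A$ contains all positive multiples of $\mathcal H^{d-1}$ on the unit disc of $\{y_d=0\}$. Hence
\begin{equation}\label{lowdensity}
\dd(\mu,\A)\le4\mu(B(0,4)).
\end{equation}

\begin{lemma}\label{caps}
$\dd(\lambda_{0,u},\A)=0$ for $u\ge1/10$.
\end{lemma}

\begin{proof}
It suffices to find a finite measure $\lambda'$, with growth of order $s$ and support meeting $B(0,1/80)$, such that for every $\eps>0$ the measure $\lambda+\eps\lambda'$ is symmetric and has $0$ as a symmetric point.

In Case I, take $\mathcal H^{d-1}$ on $\{y_d=0,\ |y'-10\gamma e_1|\le\gamma\}$. The support of $\lambda$ lies on a graph of slope at most $\gamma$. So any two points $y\neq z$ of $\supp(\lambda+\lambda')$ satisfy $|y'-z'|\ge2\gamma|y_d-z_d|$, and $K(y-z)=0$. Also $K=0$ on $\supp\lambda'$.

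In Case II, take $\mathcal H^{d-1}$ on $\{y_1=0,\ |y-e_d/2|\le1\}$. Then $\lambda+\eps\lambda'$ is carried by the hyperplanes $\{y_1=0\}$ and $\{y_d=1/2\}$, and is invariant under reflection in each of them. As $K$ is odd in $x_1$ and in $x_d$, all points of these hyperplanes are symmetric.
\end{proof}

\subsection{One block}

\begin{prop}\label{block}
For each sufficiently small $\delta>0$ there is a probability measure $\sigma$, supported in $B(0,2)$ and having a continuous density, with the following properties. The constants do not depend on $\delta$.
\begin{enumerate}
\item $\sigma(B(x,r))\le Cr^s$ for all balls.
\item $\int|K(x-y)|\,d\sigma(y)\le C$ on $\supp\sigma$, and $\int|K*\sigma|^2\,d\sigma\le C(\delta^{2s}+\delta^{s+2})$.
\item $\dd(\sigma_{x,u},\A)\le C(\delta+\delta^s)$ for all $x\in\supp\sigma$ and $u>0$.
\item There is a compact $G\subset\supp\sigma$, separated from the rest of $\supp\sigma$, with $\sigma(G)=\delta^s$. For $x\in G$, the spheres $\partial B(x,1/2)$ and $\partial B(x,1)$ miss $\supp\sigma$, and $|T_{1/2}\sigma(x)-T_1\sigma(x)|\ge c$.
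\end{enumerate}
\end{prop}

\begin{proof}
\emph{Construction.} Let $\ell=c_0\delta$, where the small constant $c_0$ is chosen in the proof of (4). Tile $\R^{d-1}$ by half-open cubes $Q$ of side $\ell$. If $\lambda(Q\times\R)>0$, let $h_Q$ be the last coordinate of some point of $\supp\lambda\cap(Q\times\R)$. Spread the mass $(1-\delta^s)\lambda(Q\times\R)$ over $\frac12Q\times\{h_Q\}$, using a rescaled copy of a fixed smooth bump. This moves mass by at most $C\ell$. We call the resulting pieces the \emph{outer plates}. For small $\delta$, each of them comes from just one of $\lambda_+$ and $\lambda_-$.

In the same way, spread the mass $\delta^s$ over $\frac12Q_0\times\{0\}$, where $Q_0$ is the cube of side $\ell$ centred at $\delta e_1$. This is the \emph{central plate}. Let $\sigma^0$ be the sum of all the plates. The $j$-th plate lies at a height $h_j$ and has a smooth density $\theta_j(y')\le C\ell^{s-d+1}$. Distinct plates are at least $\ell/2$ apart.

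We divide the plates into two \emph{groups}, outer and central. The groups are at distance more than $3/4$ from each other. We claim that
\begin{equation}\label{invisible}
K(y-z)=0\quad\text{if $y\ne z$ lie in the same group.}
\end{equation}
This is clear when $y_d=z_d$, which covers Case II. In Case I, points of distinct outer plates satisfy $|y'-z'|\ge\ell/2$. Hence $|y_d-z_d|\le\gamma(|y'-z'|+2\sqrt d\,\ell)\le|y'-z'|$, and \eqref{invisible} follows.

Choose $\beta$ very small in terms of $\delta$, and then $\eta$ very small in terms of $\beta$ and $\delta$. Let $w$ be a smooth probability density supported in $[-\eta,\eta]$, and define
$$d\sigma(y)=\sum_j\theta_j(y')\,w(y_d-h_j)\,dy .$$

Let $x\in\supp\sigma$ lie in the $j$-th thickened plate. Put $x^0=(x',h_j)\in\supp\sigma^0$, and define the slab measure $d\sigma^x(y)=\theta_j(x')w(y_d-h_j)\,dy$. It is invariant under reflection in every hyperplane $\{y_1=\text{const}\}$, so all points of $\R^d$ are symmetric for it. The ball $B(x,4\beta)$ meets no other thickened plate. Since $\theta_j$ is Lipschitz,
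\begin{equation}\label{slab}
|\sigma-\sigma^x|(B(x,t))\le C_\delta t^d\quad\text{for }t\le4\beta .
\end{equation}

\emph{Proof of (1).} For $r\ge\ell$, the bound for $\sigma^0$ follows from the growth of $\lambda$ and the inequality $\delta^s\le Cr^s$. For $r<\ell$, it follows from $\ell^{s-d+1}r^{d-1}\le r^s$. The measure $\sigma$ is an average of translates of $\sigma^0$, so it satisfies the same bound.

\emph{Proof of (2).} The integral $\int_{\R^{d-1}}|z_d||z|^{-d}\,dz'$ is a finite constant for $z_d\ne0$. So \eqref{poisson} gives
$$\int_{B(x,\beta)}|K(x-y)|\,d\sigma(y)\le C(\beta/\ell)^{d-1-s}\le C .$$
If $y$ is in the same group as $x$ and $|x-y|\ge\beta$, then $|K(x-y)|\le C\eta\beta^{-s-1}$ by \eqref{invisible}. If $y$ is in the other group, then $|K(x-y)|\le C$. This proves the first bound.

Since $\int_{B(x,\beta)}K(x-y)\,d\sigma^x(y)=0$, the estimate \eqref{slab} shows that the group containing $x$ contributes at most $C_\delta\beta^{d-s}+C\eta\beta^{-s-1}\le\delta^{s+1}$ to $|K*\sigma(x)|$. If $x$ is outer, the other group contributes $O(\delta^s)$. If $x$ is central, the other group contributes $(1-\delta^s)\int K(-y)\,d\lambda(y)+O(\delta)=O(\delta)$. The central group has mass $\delta^s$, and the second bound follows.

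\emph{Proof of (3).} First let $u\le\beta$. If $s<d-1$, use \eqref{lowdensity} and the bound $u^{-s}\sigma(B(x,4u))\le C(\beta/\ell)^{d-1-s}\le\delta$. If $s=d-1$, then $(\sigma^x)_{x,u}$ either vanishes or belongs to $\A$. By \eqref{slab}, its distance from $\sigma_{x,u}$ is at most $C_\delta\beta\le\delta$.

Now let $u>\beta$. Then $\dd(\sigma_{x,u},(\sigma^0)_{x^0,u})\le C\eta\beta^{-s-1}\le\delta$, so it is enough to estimate $\dd((\sigma^0)_{x^0,u},\A)$. By \eqref{invisible}, the group containing $x^0$ is a symmetric measure on its own, and $x^0$ is in its support. If $u\le1/10$, the other group misses $B(x^0,4u)$, and the distance is zero. If $u>1/10$ and $x$ is outer, discarding the central plate costs $C\delta^s$. If $u>1/10$ and $x$ is central, then $\dd((\sigma^0)_{x^0,u},\lambda_{0,u})\le C(\delta+\delta^s)$, and Lemma \ref{caps} applies.

\emph{Proof of (4).} Let $G$ be the support of the thickened central plate. For $y\in\supp\lambda$ we have $|y-\delta e_1|^2=1-2\delta y_1+\delta^2$. So, for small $\delta$,
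$$|y-\delta e_1|\le1-\gamma\delta/5\ \text{ on }\supp\lambda_+,\qquad |y-\delta e_1|\ge1+\gamma\delta/5\ \text{ on }\supp\lambda_- .$$
Choose $c_0$ so small that the displacements of size $C\ell$ in the construction change these distances by less than $\gamma\delta/10$. Then, for $x\in G$, the two spheres miss $\supp\sigma$. The annulus between them contains exactly the thickened plates that come from $\lambda_+$. These have total mass $(1-\delta^s)/2$, and $K(x-y)\le-c$ on them.
\end{proof}

\section{Gluing the blocks: the proof of Theorem \ref{no}}\label{gluing}

\subsection{Discretization}

\begin{lemma}\label{discrete}
Let $\delta>0$ be small, and let $\vartheta>0$. There are $\eps\in(0,1)$ and an $\eps$-separated set $F\subset B(0,2)$ of $N$ points with the following properties, where $\rho=N^{-1/s}$ and $A=(\eps/\rho)^{1/2}$.
\begin{enumerate}
\item $A\ge10$, and for every $\xi\in F$,
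$$\frac\rho\eps\cdot\frac1N\sum_{\xi'\ne\xi}|\xi-\xi'|^{-s}\le\vartheta,\qquad \frac1N\sum_{\xi'\ne\xi}|K(\xi-\xi')|\le C .$$
\item The function $X(\xi)=\frac1N\sum_{\xi'\ne\xi}K(\xi-\xi')$ satisfies
$$\frac1N\sum_{\xi\in F}|X(\xi)|^2\le C(\delta^{2s}+\delta^{s+2}).$$
\item There is $G'\subset F$ with at least $\delta^sN/2$ points for which the following holds. Let $\pi$ be any probability measure on $\overline B(0,3)$, and let $\wt\nu$ be the average of the images of $\pi$ under the maps $z\mapsto\xi'+\rho z$, $\xi'\in F$. If $\xi\in F$ and $|x-\xi|\le3\rho$, then
\begin{align}
\wt\nu(B(x,u))&\le Cu^s&&\text{for }u\ge\rho,\label{d1}\\
\dd(\wt\nu_{x,u},\A)&\le C(\delta+\delta^s)&&\text{for }u\ge A\rho,\label{d2}\\
|T_{1/2}\wt\nu(x)-T_1\wt\nu(x)|&\ge c&&\text{if }\xi\in G'.\label{d3}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the density of the block $\sigma$ from Proposition \ref{block}. Tile $\R^d$ by half-open cubes $Q$ of side $\eps\lfloor\eps^{-1/2}\rfloor$. In each $Q$ keep a fraction $\inf_Qf/\max f$ of the points of $\eps\mathbb Z^d$, rounding down. Let $F\subset\supp\sigma$ be the set of points kept, and let $\nu_F$ be the uniform probability measure on $F$.

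As $\eps\to0$, we have $N\eps^d\to1/\max f$ and $\nu_F\to\sigma$ weakly. Since $s<d$, we also have $\rho/\eps\to0$ and $A\to\infty$. We show that every sufficiently small $\eps$ works.

Counting lattice points gives $\nu_F(B(\xi,t)\setminus\{\xi\})\le C_\delta t^d$ for $\xi\in F$ and $t>0$. Hence
$$\int_{0<|\xi-\xi'|<t}|\xi-\xi'|^{-s}\,d\nu_F(\xi')\le C_\delta t^{d-s},$$
and the same bound holds for $\sigma$. Away from the diagonal we can use weak convergence. It follows that $X(\xi)-K*\sigma(\xi)\to0$ uniformly on $F$, and likewise with $|K|$ in place of $K$. As $K*\sigma$ is continuous, (1) and (2) follow from Proposition \ref{block}(2).

For (3), we have $\wt\nu(B(x,u))\le\rho^s+C_\delta u^d$ for all $u>0$. So there is $u_0>0$, depending only on $\delta$, such that \eqref{d1} holds for $\rho\le u\le u_0$ and
$$u^{-s}\wt\nu(B(x,4u))\le A^{-s}+\delta\quad\text{for }A\rho\le u\le u_0 .$$
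With \eqref{lowdensity}, this gives \eqref{d2} for $u\le u_0$. As $\eps\to0$, we have $\dd(\wt\nu_{x,u},\sigma_{\xi,u})\to0$ uniformly in $u\ge u_0$, $\pi$, $\xi$ and $x$. So \eqref{d1} and \eqref{d2} for $u\ge u_0$ follow from parts (1) and (3) of Proposition \ref{block}.

Finally, take $G'=F\cap G$, so that $\nu_F(G')\to\delta^s$. By compactness, the two spheres in Proposition \ref{block}(4) stay a fixed distance away from $\supp\sigma$. Weak convergence then gives \eqref{d3}.
\end{proof}

\subsection{The measure}
Put $\delta_k=(k+k_0)^{-1/s}$, with $k_0$ large. Then
\begin{equation}\label{series}
\sum_k\delta_k^s=\infty,\qquad\sum_k(\delta_k^{2s}+\delta_k^{s+2})<\infty .
\end{equation}
Apply Lemma \ref{discrete} with $\delta=\delta_k$ and $\vartheta=2^{-k}$, and attach the index $k$ to the resulting objects. Put $r_1=1$ and $r_{k+1}=\rho_kr_k$, so that $r_k^s=(N_1\cdots N_{k-1})^{-1}$.

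Let the \emph{digits} $\xi_k$ be independent and uniformly distributed in $F_k$. Define
$$x=\sum_{k\ge1}r_k\xi_k,\qquad x^{(k)}=\sum_{j\ge k}\frac{r_j}{r_k}\xi_j=\xi_k+\rho_kx^{(k+1)}\in\overline B(0,3).$$
Let $\mu$ be the law of $x$, and $\mu_k$ the law of $x^{(k)}$. Then $\mu_k$ is the measure $\wt\nu$ of Lemma \ref{discrete} for $\pi=\mu_{k+1}$.

If the digits of $x$ and $y$ first differ at place $k$, then $x-y=r_k(x^{(k)}-y^{(k)})$ and
\begin{equation}\label{separation}
\tfrac12A_k^2r_{k+1}=\tfrac12\eps_kr_k\le|x-y|\le6r_k .
\end{equation}
In particular $\supp\mu$ is identified with $\prod_kF_k$. Moreover, for $x\in\supp\mu$,
\begin{equation}\label{zoom}
\mu_{x,t}=(\mu_k)_{x^{(k)},\,t/r_k}\ \text{ on }B(0,4),\qquad\text{provided that }k=1\text{ or }t\le A_{k-1}r_k .
\end{equation}

\subsection{Growth, symmetry and divergence}
Let $x\in\supp\mu$. For $r_{k+1}\le t\le r_k$, \eqref{zoom} and \eqref{d1} give $\mu(B(x,t))\le Ct^s$. So a constant multiple of $\mu$ belongs to $\Ms$. This normalization affects none of the three assertions of the theorem, and we ignore it.

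For small $t$, let $k$ be the least index with $A_kr_{k+1}\le t$. It exists because $A_kr_{k+1}<r_k$, and $k\to\infty$ as $t\to0$. Then $t<A_{k-1}r_k$ and $t/r_k\ge A_k\rho_k$. By \eqref{alphaA}, \eqref{zoom} and \eqref{d2},
$$\alpha_{\mu,\Sy_s}(B(x,t))\le C(\delta_k+\delta_k^s).$$
This is assertion (2).

The events $\{\xi_k\in G'_k\}$ are independent and have probability at least $\delta_k^s/2$. By \eqref{series} and the Borel--Cantelli lemma, infinitely many of them occur for $\mu$-almost every $x$. For each such $k$, \eqref{zoom} and \eqref{d3} give $|T_{r_k/2}\mu(x)-T_{r_k}\mu(x)|\ge c$. This is assertion (3).

\subsection{Boundedness in $L^2(\mu)$}
Let $T^{(k)}$ be the integral operator whose kernel is $K(x-y)$ when the digits $(\xi_j)$ of $x$ and $(\xi_j')$ of $y$ first differ at place $k$, and zero otherwise. Let $V_k$ be defined in the same way with $r_k^{-s}K(\xi_k-\xi'_k)$ in place of $K(x-y)$. The two kernels differ by at most
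$$Cr_k^{-s}\,\frac{\rho_k}{\eps_k}\,|\xi_k-\xi_k'|^{-s}.$$
Prescribing the first $k$ digits of $y$ gives a set of measure $r_k^s/N_k$. So Lemma \ref{discrete}(1) and Schur's test show that $\|T^{(k)}-V_k\|\le C2^{-k}$. They also show that $V_k$, and every truncation of $T^{(k)}$, has norm at most $C$.

Let $6r_{n+1}\le t<6r_n$. By \eqref{separation}, the operator $f\mapsto T_t(f\mu)$ equals $\sum_{k<n}T^{(k)}$ plus a truncation of $T^{(n)}$. For $t\ge6$ it vanishes on $\supp\mu$. It therefore suffices to bound the sums $\sum_{k<n}V_k$ uniformly in $n$.

Let $E_k$ be conditional expectation with respect to the first $k$ digits, and put $D_k=E_k-E_{k-1}$. The operator $V_k$ is antisymmetric, and
$$V_k=E_kV_kE_k,\qquad V_kE_{k-1}f=X_k(\xi_k)\,E_{k-1}f .$$
Since $K$ is odd, $X_k(\xi_k)$ has mean zero. It is also independent of the first $k-1$ digits. For real $f,g\in L^2(\mu)$ we thus have
$$\langle V_kf,g\rangle=\langle V_kD_kf,D_kg\rangle+\langle X_kE_{k-1}f,D_kg\rangle-\langle D_kf,X_kE_{k-1}g\rangle,$$
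and $\|X_kE_{k-1}f\|_2\le\|X_k\|_2\|f\|_2$. Summing over $k$, the orthogonality of the $D_k$ and the Cauchy--Schwarz inequality give
$$\Bigl\|\sum_{k<n}V_k\Bigr\|\le C+2\Bigl(\sum_k\|X_k\|_2^2\Bigr)^{1/2}.$$
The right side is finite, by Lemma \ref{discrete}(2) and \eqref{series}. This is assertion (1), and Theorem \ref{no} is proved. \qed

\begin{thebibliography}{CDMV}

\bibitem[AQ]{AQ} M. Agranovsky and E. T. Quinto, \emph{Injectivity sets for the Radon transform over circles and complete systems of radial functions}, J. Funct. Anal. \textbf{139} (1996), 383--414.

\bibitem[CDMV]{CDMV} J. Cuf\'i, J. J. Donaire, P. Mattila and J. Verdera, \emph{Existence of principal values of some singular integrals on Cantor sets, and Hausdorff dimension}, arXiv:2306.05015.

\bibitem[DM]{DM} G. David and P. Mattila, \emph{Removable sets for Lipschitz harmonic functions in the plane}, Rev. Mat. Iberoamericana \textbf{16} (2000), 137--215.

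\bibitem[JM1]{JM1} B. Jaye and T. Merch\'an, \emph{Small local action of singular integrals on spaces of non-homogeneous type}, arXiv:1810.13272.

\bibitem[JM2]{JM2} B. Jaye and T. Merch\'an, \emph{On the problem of existence in principal value of a Calder\'on--Zygmund operator on a space of non-homogeneous type}, arXiv:1810.13299.

\bibitem[JN]{JN} B. Jaye and F. Nazarov, \emph{Three revolutions in the kernel are worse than one}, arXiv:1307.3678.

\bibitem[MP]{MP} J. Mateu and L. Prat, \emph{$L^2$-bounded singular integrals on a purely unrectifiable set in $\R^d$}, arXiv:1912.11257.

\bibitem[M]{M} P. Mattila, \emph{Cauchy singular integrals and rectifiability of measures in the plane}, Adv. Math. \textbf{115} (1995), 1--34.

\bibitem[MV]{MV} P. Mattila and J. Verdera, \emph{Convergence of singular integrals with general measures}, J. Eur. Math. Soc. \textbf{11} (2009), 257--271.

\bibitem[NTV1]{NTV1} F. Nazarov, S. Treil and A. Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not. (1998), no. 9, 463--487.

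\bibitem[NTV2]{NTV2} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces that proves a conjecture of Vitushkin}, CRM preprint, 2002.

\bibitem[O]{O} OpenAI, \emph{Riesz transforms and uniform rectifiability in higher codimension}, preprint, September 2026, github.com/openai/math.

\bibitem[To]{To} X. Tolsa, \emph{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund theory}, Progress in Mathematics 307, Birkh\"auser, 2014.

\end{thebibliography}

\end{document}
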